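# The Fourier transform on a $p$-adic cone, read off at infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gurevich and Kazhdan computed the action of the inversion in the Schrödinger model of the minimal representation of a $p$-adic even orthogonal group, and deduced the structure of its Jacquet module. We give a short proof of these results, including the existence and irreducibility of the model. We obtain the model from the degenerate principal series by a one-variable Fourier transform along the lines at infinity. The formula for the inversion is then the substitution $t=1/s$. The only inputs are Witt's theorem, elementary Fourier analysis, and Weil's formula for the Fourier transform of a Gaussian.

## 1. Introduction

### Setting

Let $F$ be a non-archimedean local field of characteristic $\ne2$, and $\psi$ a nontrivial additive character. Haar measures on $F$ and on quadratic spaces are self-dual, and $d^\times t=dt/|t|$.

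Let $(U,q)$ be a nondegenerate isotropic quadratic space of dimension $2n\ge4$, with $\langle x,y\rangle=q(x+y)-q(x)-q(y)$. For $g\in C_c^\infty(U)$ put $\hat g(v)=\int_U g(y)\psi(-\langle v,y\rangle)\,dy$. Weil's formula [We] states that
$$
\int_U\hat g(v)\,\psi(tq(v))\,dv=\gamma\,\chi(t)|t|^{-n}\int_U g(y)\,\psi(-q(y)/t)\,dy\qquad(t\in F^\times).\tag{1}
$$
Here $\chi$ is the quadratic character attached to the discriminant of $U$, and the Weil index $\gamma$ satisfies $\gamma^2=\chi(-1)$. Adding a hyperbolic plane to $U$ changes neither $\chi$ nor $\gamma$.

Put $V=Fe\oplus U\oplus Fe^*$, with $q(ae+v+be^*)=ab+q(v)$, and $G=O(V)$. Let $C\subset U$ and $X\subset V$ be the sets of nonzero isotropic vectors, with their invariant Gelfand–Leray measures. Fourier inversion for the fibre integrals of $q$ shows that the measure $\omega$ on $C$ satisfies
$$
\int_C\phi\,\omega=\int_F\Big(\int_U\phi(v)\psi(tq(v))\,dv\Big)dt\qquad(\phi\in C_c^\infty(U\setminus 0)).\tag{2}
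$$
Write $\mathcal S_c=C_c^\infty(C)$. For integrable $f$ on $C$, put
$$
Rf(x)=\int_C f(v)\,\psi(\langle v,x\rangle)\,\omega(v)\qquad(x\in U).
$$

For $x\in U$ put $[x]=e+x-q(x)e^*\in X$. The stabilizer of the line $Fe^*$ is $Q=MN$. The groups $M=F^\times\times O(U)$ and $N\cong U$ consist of the elements
$$
\begin{aligned}
m(a,u)&:\quad e\mapsto a^{-1}e, & v&\mapsto uv, & e^*&\mapsto ae^*,\\
\tau_x&:\quad e\mapsto [x], & v&\mapsto v-\langle v,x\rangle e^*, & e^*&\mapsto e^*.
\end{aligned}
$$
The group $Q$ acts on $C^\infty(C)$ by
$$
m(a,u)f(w)=\chi(a)|a|^{n-1}f(au^{-1}w),\qquad \tau_xf(w)=\psi(-\langle x,w\rangle)f(w).\tag{3}
$$
Let $r\in G$ exchange $e$ and $e^*$ and fix $U$ pointwise.

Finally, let
$$
I=I_V=\{h\in C^\infty(X): h(t\xi)=\chi(t)|t|^{1-n}h(\xi)\},\qquad (\sigma h)(\xi)=h(\sigma^{-1}\xi).
$$
The map $h\mapsto(\sigma\mapsto h(\sigma^{-1}e^*))$ identifies $I$ with the normalized principal series $\operatorname{Ind}_Q^G\chi|\cdot|^{-1}$. Our main tool is the map
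$$
Wh(w)=\gamma\int_F h(w+se^*)\,\psi(s)\,ds\qquad(h\in I,\ w\in C).\tag{4}
$$

### The theorem

**Theorem.**

**(a)** *$I$ has a unique irreducible submodule $\Pi$.*

**(b)** *$W$ restricts to a $Q$-embedding $\Pi\to C^\infty(C)$, and such an embedding is unique up to a scalar. Its image $\mathcal S$ contains $\mathcal S_c$ and consists of functions of bounded support. The Jacquet module $\mathcal S_N$ is $\mathcal S/\mathcal S_c$, the space of germs at $0$ of functions in $\mathcal S$.*

**(c)** *Transport the action of $G$ to $\mathcal S$. For $f\in\mathcal S_c$,*
$$
\Pi(r)f(w)=\gamma\int_{F^\times}Rf(tw)\,\psi(t^{-1})\,\chi(t)|t|^{n-2}\,d^\times t.\tag{5}
$$
*The integral converges absolutely if $n\ge3$. If $n=2$, it is a principal value at $t=0$.*

**(d)** *Suppose that $n\ge3$ and that $U$ has Witt index at least $2$. Let $\mathcal S_1\subset I_U\subset C^\infty(C)$ be the irreducible $O(U)$-module given by (a), with $U$ in place of $V$. Put*
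$$
\Phi_1f(w)=\gamma\int_{F^\times}Rf(tw)\chi(t)|t|^{n-2}d^\times t,\qquad
c=\gamma\int_{F^\times}(\psi(t^{-1})-1)\chi(t)|t|^{n-2}d^\times t .
$$
*Then $\mathcal S=\mathcal S_c+\Pi(r)\mathcal S_c$, and for $f\in\mathcal S_c$ we have $\Pi(r)f=\Phi_1f+c\int_Cf\omega$ near $0$. The map*
$$
B:\mathcal S_N\to\mathcal S_1\oplus\mathbb C,\qquad \Pi(r)f\bmod\mathcal S_c\ \longmapsto\ \Big(\Phi_1f,\ c\int_Cf\omega\Big)
$$
*is an isomorphism of $M$-modules. Here $m(a,u)$ acts by $|a|\,u$ on $\mathcal S_1$ and by $\chi(a)|a|^{n-1}$ on $\mathbb C$.*

### Previous results

For quasi-split $V$ and $n\ge3$, this is the main result of Gurevich and Kazhdan [GK]. In their notation, $U$ is $V_1$, $C$ is $C_0$, $\chi$ is $\chi_K$, and $Rf|_C$ is the normalized Radon transform $\hat{\mathcal R}f$.

They construct the model using the Fourier–Jacobi functor and theorems of Gan–Savin, Mœglin–Waldspurger and Howe–Moore. To prove the formula, they factor $r$ into three involutions and compute in the Kazhdan–Savin mixed model. They then use the asymptotics of integrals over quadrics and a multiplicity-one argument.

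For split groups there are other approaches:

- The model and its Jacquet module are due to Savin [Sa], who used Iwahori–Hecke algebras for the latter. See also [SW].
- Getz, Hsu and Leslie [GHL] derive (5) for the Braverman–Kazhdan Fourier transform from the general theory of normalized intertwining operators. Hsu [H1] determines the germs in that setting. Together these give (5) on the whole Schwartz space.
- Getz [Ge] constructs a Schwartz space on the cone by theta lifting. Hsu [H2] shows that it agrees with the previous one, quoting [GK] for the non-archimedean action of $G$.

Over $\mathbb R$, the kernel of the inversion was found by Kobayashi and Mano [KM].

### What is new

The contribution is the proof, which occupies §§2–6. The embedding is given by the explicit integral (4), and one application of (1) inverts it. Formula (5) then takes two lines. We use no earlier construction of the minimal representation, no mixed model or theta lift, no Radon asymptotics, no analytic continuation, and no result on the reducibility of principal series.

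The proof does not require $G$ to be quasi-split. In §7 we also extend (5) to all of $\mathcal S$, and recover the unitarity and minimality of $\Pi$.

Several ideas are borrowed. The map (4) is a Jacquet-type integral, modelled on Friedlander's radiation field [Fr], which recovers a solution of the wave equation from its values at null infinity. The operator $T$ of §3 is a form of the Knapp–Stein operator, whose relation to the cone over $\mathbb R$ appears in [KØ]. The first two steps of §6 follow [GK].

**A sign.** The arXiv version of [GK] prints $\gamma\chi(-t)$ where (5) has $\gamma\chi(t)=\gamma^{-1}\chi(-t)$. The two agree when $\chi(-1)=1$, for example in the split case. In general, the Weil index in the printed formula must be replaced by its inverse. The computation of $\Pi(r_1)\Pi(r_2)\Pi(r_1)$ in [GK, §4.2] omits the factor $\gamma$ carried by each $\Pi(r_1)$, and restoring $\gamma^2=\chi(-1)$ there gives (5). This changes $B$ only by an overall sign.

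## 2. The map $W$

By Witt's theorem, $G$ is transitive on $X$ and $O(U)$ is transitive on $C$. In particular, open subgroups have open orbits. Since $X/F^\times$ is compact, $I$ is smooth and admissible.

Every point of $X$ has one of the forms
$$
a[x],\qquad w+se^*,\qquad ae^*\qquad(a\in F^\times,\ x\in U,\ w\in C,\ s\in F).
$$
These are the three orbits of $Q$. Since $re^*=[0]$ and $r(w+e^*)=[w]$, the group generated by $Q$ and $r$ is transitive on $X$. It contains the stabilizer of $e^*$, so it equals $G$.

The first orbit is the *big cell* $X^\circ=\{\xi\in X:\langle\xi,e^*\rangle\ne0\}$. On it the measure of $X$ is $|a|^{2n}d^\times a\,dx$. We say that the remaining points are *at infinity*. The big cell is dense, being the complement of a hyperplane section of a smooth irreducible quadric. So $h\in I$ is determined by the function
$$
h^\flat(x)=h([x])\qquad(x\in U).
$$

**Lemma 1.** *Formula (4) defines a $Q$-map $W:I\to C^\infty(C)$, and each $Wh$ has bounded support. If $Wh=0$, then $h$ vanishes at infinity and $h^\flat\in C_c^\infty(U)$.*

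*Proof.* By homogeneity and local constancy at $e^*$,
$$
h(w+se^*)=\chi(s)|s|^{1-n}h(e^*)\qquad\text{for large }|s|.\tag{6}
$$
So (4) converges absolutely if $n\ge3$. If $n=2$, we define it as the integral over a sufficiently large ball. This is independent of the ball, because $\chi\psi$ has integral zero over every large sphere.

Equivariance follows from
$$
\tau_x^{-1}(w+se^*)=w+(s+\langle x,w\rangle)e^*,\qquad m(a,u)^{-1}(w+se^*)=a^{-1}(au^{-1}w+se^*).
$$
Thus $Wh$ is fixed by open subgroups of $O(U)$ and of $N$. The first makes it locally constant, and the second bounds its support, by (3).

For $a\in F^\times$, the substitution $s\mapsto as$ gives
$$
Wh(aw)=\gamma\,\chi(a)|a|^{2-n}\int_Fh(w+se^*)\,\psi(as)\,ds.\tag{7}
$$
If $Wh=0$, the square-integrable function $s\mapsto h(w+se^*)$ therefore has zero Fourier transform, so it vanishes. By (6), also $h(e^*)=0$. The support of $h$ in $X/F^\times$ is then a compact subset of $X^\circ/F^\times=U$. ∎

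For $g\in C_c^\infty(U)$ and $h\in I$, put $g*h=\int_U g(x)\,\tau_xh\,dx$. This is a finite linear combination of $N$-translates of $h$. By (3) and the identity $\tau_x[y]=[x+y]$,
$$
W(g*h)=\hat g\cdot Wh,\qquad (g*h)^\flat=g*h^\flat,\tag{8}
$$
where the last product is ordinary convolution on $U$.

## 3. Inverting $W$

For $\varphi\in C_c^\infty(X)$ define
$$
R\varphi(\xi)=\int_X\varphi(\eta)\psi(\langle\xi,\eta\rangle)\,d\eta,\qquad
T\varphi(\xi)=\gamma\int_{F^\times}R\varphi(t\xi)\,\chi(t)|t|^{n-1}d^\times t .
$$
To compute these, put $J_g(\xi)=\int_Ug(y)\psi(\langle\xi,[y]\rangle)\,dy$ for $g\in C_c^\infty(U)$. If $\varphi$ is supported in $X^\circ$ and $\varphi(a[y])=\alpha(a)g(y)$, then
$$
R\varphi(\xi)=\int_{F^\times}\alpha(a)\,J_g(a\xi)\,|a|^{2n}d^\times a.\tag{9}
$$
Since $\langle[x],[y]\rangle=-q(y-x)$, formula (1) for the function $g(\cdot+x)$ and the scalar $1/t$ gives
$$
\gamma\,\chi(t)|t|^{n}J_g(t[x])=\int_U\hat g(v)\,\psi\big(\langle v,x\rangle+q(v)/t\big)\,dv.\tag{10}
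$$
Since $\langle w+se^*,[y]\rangle=s+\langle w,y\rangle$, we also have
$$
J_g\big(t(w+se^*)\big)=\hat g(-tw)\,\psi(ts).\tag{11}
$$

**Lemma 2.** *The integral defining $T$ converges absolutely and gives a $G$-map $T:C_c^\infty(X)\to I$. Moreover, $\int_XT\varphi\cdot\overline{\varphi'}=\int_X\varphi\cdot\overline{T\varphi'}$.*

*Proof.* We claim that $R\varphi(t\xi)=O(|t|^{-n})$, locally uniformly in $\xi\in X$. If $\xi$ and the support of $\varphi$ lie in $X^\circ$, this follows from (9) and (10), since $\varphi$ is a finite sum of products $\alpha(a)g(y)$.

For any $\xi,\eta\in X$, density gives a point of $X$ orthogonal to neither. Moving that point to $e^*$ moves both $\xi$ and $\eta$ into $X^\circ$. A partition of unity on the support of $\varphi$ now proves the claim in general.

The integrand of $T\varphi$ is thus $O(\min(|t|^{n-1},|t|^{-1}))$, which is integrable. The map $T$ commutes with $G$, so $T\varphi$ is locally constant. It has the required homogeneity by substitution in $t$. The last assertion follows from Fubini's theorem, the substitution $t\mapsto-t$, and $\bar\gamma=\chi(-1)\gamma$. ∎

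We now **define** $\Pi$ to be the image of $T$. In §5 we show that it is the unique irreducible submodule of $I$. By Lemma 2, the formula
$$
(h,T\varphi)=\int_Xh\,\overline\varphi\qquad(h\in\Pi)
$$
gives a well-defined $G$-invariant Hermitian form on $\Pi$.

**Lemma 3.** *For each $f\in\mathcal S_c$ there is a unique $Ef\in\Pi$ with $(Ef)^\flat=Rf$. It satisfies $WEf=f$. If $g\in C_c^\infty(U)$ has $\hat g(0)=0$ and $\hat g|_C=f$, then*
$$
(h,Ef)=\int_Uh^\flat\,\overline g\qquad(h\in\Pi).\tag{12}
$$

*Proof.* Uniqueness holds because $X^\circ$ is dense. A function $g$ as in the statement exists because $C$ is closed in $U\setminus0$. Given any such $g$, choose $\alpha\in C_c^\infty(F^\times)$ with $\int\alpha(a)\chi(a)|a|^{n+1}d^\times a=1$, and put
$$
\varphi(a[y])=\alpha(a)g(y),\qquad Ef=T\varphi .
$$
Integrating over $a$ in $\int_Xh\overline\varphi$ gives (12). By (9) and the substitution $t\mapsto t/a$,
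$$
Ef(\xi)=\gamma\int_FJ_g(t\xi)\,\chi(t)|t|^{n-2}\,dt\qquad(\xi\notin Fe^*).
$$
The interchange of integrals here is justified by (10) and (11).

At $\xi=[x]$, use (10), the substitution $t\mapsto1/t$, and (2):
$$
Ef([x])=\int_F\Big(\int_U\hat g(v)\,\psi(\langle v,x\rangle)\,\psi(tq(v))\,dv\Big)dt=Rf(x).
$$
At $\xi=w+se^*$, use (11):
$$
Ef(w+se^*)=\gamma\int_Ff(-tw)\,\chi(t)|t|^{n-2}\,\psi(ts)\,dt .
$$
This is the Fourier transform of a function in $C_c^\infty(F^\times)$. Fourier inversion at $t=-1$ gives $WEf(w)=\gamma^2\chi(-1)f(w)=f(w)$. ∎

## 4. The model and the formula: proof of (b) and (c)

**$W$ is injective on $\Pi$.** Let $h\in\Pi$ with $Wh=0$. By Lemma 1, $h^\flat\in C_c^\infty(U)$. If $\hat g$ is supported in $\{q\ne0\}$, then (12) with $f=0$ gives $\int h^\flat\overline g=0$. By Parseval's formula, the Fourier transform of $h^\flat$ vanishes on the dense set $\{q\ne0\}$. Hence $h=0$.

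Put $\mathcal S=W\Pi$. By Lemmas 1 and 3, it consists of functions of bounded support and contains $\mathcal S_c$. On $\mathcal S_c$, the inverse of $W:\Pi\to\mathcal S$ is $E$. In particular, $E$ is a $Q$-map.

**The formula.** Let $f\in\mathcal S_c$ and $h=Ef$. Since $q(w)=0$, we have $r(w+se^*)=se+w=s[w/s]$ for $s\neq0$. Therefore
$$
\Pi(r)f(w)=\gamma\int_Fh(s[w/s])\,\psi(s)\,ds=\gamma\int_FRf(w/s)\,\chi(s)|s|^{1-n}\psi(s)\,ds .
$$
The substitution $t=1/s$ gives (5), with the same mode of convergence as (4).

**The Jacquet module.** For $f\in\mathcal S$, the function $\tau_xf-f$ has bounded support and vanishes near $0$, so it lies in $\mathcal S_c$. Conversely, let $f\in\mathcal S_c$, and choose $g$ with $\hat gf=f$ and $\hat g(0)=0$. By (8), multiplication by $\hat g$ acts on $\mathcal S_N$ as the scalar $\int g=0$. So $f$ maps to $0$ in $\mathcal S_N$. Thus $\mathcal S_N=\mathcal S/\mathcal S_c$.

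**Uniqueness of the embedding.** A $Q$-map $\iota:\mathcal S\to C^\infty(C)$ commutes with multiplication by every $\hat g$. If $f(w)=0$, then $\hat gf=0$ for some $g$ with $\hat g(w)=1$, and so $\iota f(w)=0$. Hence $\iota f(w)=\lambda(w)f(w)$ for some function $\lambda$. By $O(U)$-equivariance, $\lambda$ is constant. ∎

## 5. Irreducibility: proof of (a)

**Lemma 4.** *Every nonzero $G$-submodule $\Sigma\subset I$ contains $E\mathcal S_c$.*

*Proof.* Fix $w\in C$. Some $h\in\Sigma$ has $h(e^*)\ne0$, and then $Wh\ne0$ by Lemma 1. Using the action of $O(U)$ and (8), we may assume that $f=Wh$ lies in $\mathcal S_c$ and that $f(w)\ne0$. Write
$$
h=Ef+k .
$$
Then $Wk=0$, so $k^\flat\in C_c^\infty(U)$. Let $\phi$ be the Fourier transform of $k^\flat$.

We remove $k$ by using the fact that $f$ and $\phi$ scale differently. For $m=m(a,u)$ we have $m^{-1}[x]=a[a^{-1}u^{-1}x]$. So replacing $h$ by $mh$ replaces $f$ and $\phi$ by
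$$
\chi(a)|a|^{n-1}f(au^{-1}\,\cdot\,)\qquad\text{and}\qquad\chi(a)|a|^{n+1}\phi(au^{-1}\,\cdot\,).
$$
Choose $a$ with $|a|\ne1$, and $u\in O(U)$ with $uw=aw$. After replacing $h$ by $mh-\chi(a)|a|^{n+1}h$, we have $\phi(w)=0$, and still $f(w)\ne0$.

Let $D\subset U\setminus 0$ be a neighbourhood of $w$ such that $\phi=0$ on $D$ and $f$ is constant on $D\cap C$. If $\hat g$ is supported in $D$, then $g*k=0$ by (8). So $\Sigma$ contains
$$
g*h=f(w)\,E(\hat g|_C).
$$
Since $w$ was arbitrary, a partition of unity finishes the proof. ∎

Suppose that $\Sigma$ is a nonzero proper submodule of $\Pi$. Choose a compact open subgroup $K$ with $\Sigma^K\ne\Pi^K$. As $\Pi^K$ is finite-dimensional, it contains a nonzero vector orthogonal to $\Sigma^K$. By averaging over $K$, this vector is orthogonal to $\Sigma$.

So $\Sigma$ and $\Sigma^\perp$ are both nonzero submodules, and both contain $E\mathcal S_c$ by Lemma 4. This is impossible, since (12) gives
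$$
(Ef,Ef)=\int_URf\cdot\overline g=\int_C|f|^2\,\omega>0\qquad(f\ne0).
$$
Hence $\Pi$ is irreducible. By Lemma 4, every nonzero submodule of $I$ meets $\Pi$ nontrivially, and so contains it. ∎

## 6. The germs: proof of (d)

*Step 1.* The space $\mathcal S_c+\Pi(r)\mathcal S_c$ is stable under $r$, and under $M$, which $r$ normalizes. It is stable under $N$, which acts trivially on $\mathcal S/\mathcal S_c$. So it is $G$-stable, and it equals $\mathcal S$ by (a).

*Step 2.* The operator $\Phi_1$ is exactly the operator $T$ of §3, with $U$ in place of $V$. So its integral converges, and its image is $\mathcal S_1$ by §5. By (5),
$$
\Pi(r)f(w)-\Phi_1f(w)=\gamma\int_{F^\times}Rf(tw)\,(\psi(t^{-1})-1)\,\chi(t)|t|^{n-2}d^\times t .
$$
The factor $\psi(t^{-1})-1$ vanishes for large $|t|$, and $Rf$ is constant near $0\in U$. For small $w$, the right side is therefore $c\,Rf(0)=c\int_Cf\omega$.

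*Step 3.* We show that $c\ne0$. Take $f$ with $\int_Cf\omega\ne0$, and put $h=rEf$. Then $h(e^*)=Rf(0)\ne0$. If $c=0$, then $Wh=\Phi_1f$ near $0$. By (7), the Fourier transform of $s\mapsto h(w+se^*)$ is then constant near $0$, so it lies in $C_c^\infty(F)$. Thus $s\mapsto h(w+se^*)$ has compact support, contradicting (6).

*Step 4.* Under (3), $m(a,1)$ acts on $\mathcal S_1$ by $|a|$ and on constant functions by $\chi(a)|a|^{n-1}$. These characters differ because $n\ge3$. Since a homogeneous function is determined by its germ, $\mathcal S_1\oplus\mathbb C$ embeds in the space of all germs at $0$.

By Steps 1–3, $\mathcal S_N$ is an $M$-submodule of $\mathcal S_1\oplus\mathbb C$ that projects onto each summand. As the two characters differ, it is the whole sum. By Step 2, this identification is the map $B$. ∎

The Theorem is proved.

## 7. Complements

**Proposition 5.** *Under the hypotheses of (d), formula (5) holds for every $f\in\mathcal S$. The action of $G$ extends to a unitary representation on $L^2(C,\omega)$, whose space of smooth vectors is $\mathcal S$.*

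*Proof.* By (d), every $f\in\mathcal S$ is $O(\|w\|^{2-n})$ near $0$. The measure $\omega$ is homogeneous of degree $2n-2$, so $\mathcal S\subset L^1\cap L^2$.

The functional $\ell(h)=h(e)-\int_CWh\,\omega$ on $\Pi$ vanishes on $E\mathcal S_c$, so it factors through $\mathcal S_N$. It satisfies $\ell(m(a,1)h)=\chi(a)|a|^{1-n}\ell(h)$. By (d), this character does not occur in $\mathcal S_N$, so $\ell=0$. Applying this to $\tau_{-x}h$ gives
$$
h^\flat=R(Wh)\qquad\text{for all }h\in\Pi .
$$
The computation in §4 now proves (5) on all of $\mathcal S$.

This identity and (12) show that $(h,h')=\int_CWh\,\overline{Wh'}\,\omega$ whenever $h'\in E\mathcal S_c$. The difference of the two sides therefore descends to an $M$-invariant Hermitian form on $\mathcal S_N$. That form is zero, since for $|a|<1$ the operator $m(a,1)$ on $\mathcal S_N$ is diagonalizable with eigenvalues of modulus less than $1$.

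So $G$ acts unitarily on the dense subspace $\mathcal S$ of $L^2(C)$. For each compact open subgroup $K$, the finite-dimensional space $\mathcal S^K$ is dense in $L^2(C)^K$, and hence equal to it. ∎

Minimality played no role above. We derive it for completeness. This is the only place where we use character theory.

**Proposition 6.** *If $F$ has characteristic $0$, then $\Pi$ is minimal: the only nonzero nilpotent orbit in its local character expansion is the minimal orbit.*

*Proof.* We use two standard facts about an irreducible smooth representation $\pi$ of a connected reductive group over $F$.

- Near the identity, its character is $\sum c_{\mathcal O}\hat\mu_{\mathcal O}$, summed over nilpotent orbits [HC].
- If $\mathcal O$ is maximal among the orbits that occur, then $c_{\mathcal O}>0$ [MW, Va].

Fix a uniformizer $\varpi$ and a lattice $L$ in the Lie algebra, and put $K_j=\exp(\varpi^{2j}L)$ for large $j$. By these facts and the homogeneity of $\mu_{\mathcal O}$, we have $\dim\pi^{K_j}\asymp|\varpi|^{-jd}$, where $d$ is the largest dimension of an orbit that occurs. We apply this to the irreducible summands of $\Pi|_{SO(V)}$, of which there are at most two.

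Since $W$ is injective on $\Pi$, each $h\in\Pi$ is determined by its values at infinity. The locus at infinity in $X/F^\times$ is an analytic image of a $\mathbb P^1$-bundle over $C/F^\times$. This bundle is a compact manifold of dimension $2n-1$. The $K_j$-orbit of any point of $X/F^\times$ contains a ball around it of radius at least a fixed multiple of $|\varpi|^{2j}$. Counting the orbits that meet infinity gives
$$
\dim\Pi^{K_j}=O\big(|\varpi|^{-2j(2n-1)}\big).
$$
Hence $d\le4n-2$, which is the dimension of the minimal orbit of $\mathfrak{so}_{2n+2}$. Some nonzero orbit occurs because $\Pi$ is infinite-dimensional. ∎

## References

[Fr] F. G. Friedlander, *Radiation fields and hyperbolic scattering theory*, Math. Proc. Cambridge Philos. Soc. 88 (1980), 483–515.

[Ge] J. R. Getz, *Summation formulae for quadrics*, arXiv:2201.02583.

[GHL] J. R. Getz, C.-H. Hsu and S. Leslie, *Harmonic analysis on certain spherical varieties*, arXiv:2103.10261.

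[GK] N. Gurevich and D. Kazhdan, *Fourier transform on a cone and the minimal representation of even orthogonal group*, Israel J. Math. 266 (2025), 99–130. References are to arXiv:2304.13993.

[HC] Harish-Chandra, *Admissible invariant distributions on reductive $p$-adic groups*, notes by S. DeBacker and P. J. Sally, Jr., University Lecture Series 16, Amer. Math. Soc., 1999.

[H1] C.-H. Hsu, *Asymptotics of Schwartz functions*, arXiv:2112.02403.

[H2] C.-H. Hsu, *Geometrization of summation formulae for quadrics*, arXiv:2606.01491.

[KM] T. Kobayashi and G. Mano, *The Schrödinger model for the minimal representation of the indefinite orthogonal group $O(p,q)$*, Mem. Amer. Math. Soc. 213 (2011), no. 1000.

[KØ] T. Kobayashi and B. Ørsted, *Analysis on the minimal representation of $O(p,q)$, III*, Adv. Math. 180 (2003), 551–595.

[MW] C. Mœglin and J.-L. Waldspurger, *Modèles de Whittaker dégénérés pour des groupes $p$-adiques*, Math. Z. 196 (1987), 427–452.

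[Sa] G. Savin, *Dual pair $G_J\times\mathrm{PGL}_2$, where $G_J$ is the automorphism group of the Jordan algebra $J$*, Invent. Math. 118 (1994), 141–160.

[SW] G. Savin and M. Woodbury, *Structure of internal modules and a formula for the spherical vector of minimal representations*, J. Algebra 312 (2007), 755–772.

[Va] S. Varma, *On a result of Moeglin and Waldspurger in residual characteristic 2*, Math. Z. 277 (2014), 1027–1048.

[We] A. Weil, *Sur certains groupes d'opérateurs unitaires*, Acta Math. 111 (1964), 143–211.
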